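\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{notation}[theo]{Notation}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Br}{Br}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\cG}{\mathcal{G}}

\title{Valued fields in non-linear $C$-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Peterzil and Starchenko \cite{PS98} proved that an o-minimal structure with a two-dimensional family of plane curves defines a real closed field on an interval. Our goal is to obtain the corresponding theorem for $C$-minimal structures, with balls in place of intervals and valuations in place of orders. We show (Theorem \ref{main}) that, in every non-linear dense $C$-minimal structure with the exchange property, some closed ball becomes a valuation ring once the limits of its definable Cauchy filters are added. If the structure is definably maximal, nothing has to be added, and the ball is the valuation ring of a definable algebraically closed valued field.

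The question of a $C$-minimal trichotomy is raised in \cite{DM14}, and the general results obtained there and elsewhere concern groups. Maalouf \cite{Maa08} treated the locally modular case, and Castle and Hasson \cite{CH25} treated the linear case in a wider setting. Without linearity, Delon and Maalouf \cite{DM14} found an infinite definable group in non-trivial structures satisfying two further hypotheses: definable maximality, and the absence of definable bijections between bounded and unbounded intervals of the tree of balls. We obtain the field, and we do not need the second hypothesis.

The method is borrowed from Wang's group configuration theorem \cite{Wan22}: one composes germs of definable maps at a definable type, and uses generic stability of a few types as a substitute for stability of the theory. Here, these types are the generic types of closed balls. They produce a strongly minimal group of germs, which forces every bounded germ to have a slope. The idea of reading a field from slopes of curves is classical, see \cite{HZ96,PS98}, and it also underlies \cite{DM14}.

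We shall first collect some properties of balls and of their generic types. We then state the theorem, put a family of curves in normal form, and prove that the relevant balls have generically stable generics. The ring is built in the last section.

Throughout, $T$ is a complete dense $C$-minimal theory in a language $\mathcal L$, in which algebraic closure has the exchange property. We let $\UU$ be a monster model, and $M\prec\UU$ a small $(|\mathcal L|+\aleph_0)^+$-saturated model. The closures $\acl$ and $\dcl$ are taken in $T^{eq}$. An object is \emph{standard} if it is defined over $M$. The letter $A$ denotes a finite subset of $M$, and $E$ an arbitrary small set of parameters.

\section{Balls and their generic types}

\subsection{$C$-minimality and generic stability}

\begin{defi}
For $x\neq y$, the set $x\wedge y=\{z : \neg C(z,x,y)\}$ is a \emph{closed ball}. A closed ball $B$ is partitioned into \emph{cones}, two points $x\ne y$ lying in different cones when $x\wedge y=B$. We let $\res(B)$ be the set of its cones. A \emph{ball} is a closed ball or a cone. Density means that cones are infinite, and $C$-minimality means that definable subsets of $\UU$ are Boolean combinations of balls and points.

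The \emph{branch} $\Br(a)$ is the set of closed balls containing $a$, ordered by reverse inclusion. Removing the cone of $a$ from such a ball leaves a \emph{sphere} around $a$, whose cones are the \emph{side cones} around $a$. A set \emph{cuts} another one if it meets it without containing it.
\end{defi}

For the following, see \cite{HM94} and \cite[Section 1]{Cub14}, and \cite{DGL11} for the fourth point.

\begin{fact}\label{basic}
\begin{enumerate}
\item A definable set cuts only finitely many members of a family of pairwise disjoint balls, and only finitely many spheres around a given point.
\item Branches are o-minimal, and each $\res(B)$ is finite or strongly minimal.
\item Outside a finite set, a definable partial map $\UU\to\UU$ is locally constant or a local $C$-isomorphism.
\item The theory $T$ is dp-minimal.
\item A $C$-minimal non-trivially valued field is algebraically closed.
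\end{enumerate}
\end{fact}

\begin{rem}\label{sphere}
By the first point, if $B\in\Br(a)$ is not in $\acl(Ea)$, then all the points of the corresponding sphere have the same type over $EaB$. Also, the conditions ``$x\neq a$, and $x$ lies in every ball containing $a$'' determine an $a$-definable global type, which we denote by $a^+$.
\end{rem}

\begin{fact}\label{gs}\emph{(see \cite{PT11} and \cite[Section 1]{Wan22})}
A generically stable type is definable, and commutes with every invariant type. Its Morley sequences are indiscernible sets, of which it is the average. Its images under definable maps are generically stable.
\end{fact}

In particular, a definable map into a linear order is constant on any generically stable type. If $\res(B)$ is infinite, the global type $p_B$ of a point of $B$ lying in no smaller ball is generically stable. Every non-realized generically stable $1$-type is of this form, since the points of an indiscernible set lie in distinct cones of one closed ball.

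\subsection{Generic points}

A tuple $a\in M^m$ is \emph{generic} over $A$ if it is algebraically independent over $A$. An \emph{enlargement} of $A$ is a finite superset in $M$ over which the tuple under discussion remains generic. We let $\nu(a)$ be the intersection of the standard products of balls containing $a$. By compactness, a formula over $M$ which holds on $\nu(a)$ holds on a standard neighbourhood of $a$. The next lemma is a form of the independent neighbourhood technique, see \cite{CH25}.

\begin{lemma}\label{generic}
Let $a\in M^m$ be generic over $A$.
\begin{enumerate}
\item Every $b\in M$ lies in arbitrarily small standard closed balls defined over enlargements of $A$.
\item All the elements of $\nu(a)$ have the same type over $\acl(A)$. An $A$-definable function $f$ defined at $a$ is continuous at $a$, so maps $\nu(a)$ into $\nu(f(a))$.
\item For each $i$, all the pairs $(b,b')$ with $b\in\nu(a)$ and $b'\in\nu(a_i)\setminus\{b_i\}$ have the same type over $A$.
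\item Let $b\in M\cap\acl(Aa)$. After enlarging $A$, we have $b=f(a)$ for an $A$-definable $f$. If $a_i\in\acl(Aba_{\neq i})$ then, for any values in $\nu(a_{\neq i})$ of the other variables, $x_i\mapsto f(x)$ is a $C$-isomorphism from $\nu(a_i)$ onto $\nu(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Pick $d$ close to $b$ and generic over $Aab$. Pick $d'$ generic over $Aabd$ in the cone of $b\wedge d$ containing $b$. Then $b\in d\wedge d'$, and $a$ is generic over $Add'$ by exchange.

2. Let $X\ni a$ be $\acl(A)$-definable. Its fibre above $a_{<m}$ contains a ball $V\ni a_m$, which we may take over an enlargement. By induction on $m$, the fibres above nearby points also contain $V$. So $a$ is interior to $X$. For continuity, apply this to $f^{-1}(V)$, where $V\ni f(a)$ is given by point 1.

3. Suppose $\phi(a,y)\in a_i^+$, with $\phi$ over $A$. Then $\forall y\in V\setminus\{x_i\}\ \phi(x,y)$ holds at $x=a$, for some ball $V\ni a_i$ defined over an enlargement. So it holds on $\nu(a)$.

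4. Separate $b$ from its conjugates by a ball as in point 1. By point 2, the map $f(\cdot,a_{\neq i})$ is not constant near $a_i$, since otherwise all of $\nu(a_i)$ would be algebraic over $Aba_{\neq i}$. So it is a $C$-embedding on a ball defined over an enlargement, and this persists on $\nu(a_{\neq i})$. Surjectivity follows from point 2, applied to the inverse function at the generic tuple $ba_{\neq i}$.
\end{proof}

\subsection{Radius functions and free balls}

\begin{defi}
Let $N$ be a closed ball, and $\Gamma$ a final segment, with a least element, of some branch. A \emph{radius function} on $N$ is a definable symmetric map $v:N^2\to\Gamma\cup\{\infty\}$ such that $v(x,x)=\infty$ and, for each $x\in N$, the assignment $x\wedge y\mapsto v(x,y)$ is an order isomorphism from $\{B\in\Br(x):B\subseteq N\}$ onto $\Gamma$.
\end{defi}

Thus $v$ is an ultrametric, in valuative notation. We write $B(x,\beta)=\{y:v(x,y)\geq\beta\}$, and $\rho(B)$ for the radius of a closed ball $B$. The cones of $B$ are given the same radius. In this subsection, $N$ and $v$ are standard, and defined over all the parameter sets we consider. An element of $\Gamma$ is \emph{infinite} if it exceeds $\Gamma(M)$. Recall that, by o-minimality, $\acl$ and $\dcl$ agree on $\Gamma$ and satisfy exchange there.

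\begin{lemma}\label{one}
If $c\in\UU$, then $\Gamma\cap\acl(Ec)$ has dimension at most $1$ over $E$.
\end{lemma}

\begin{proof}
Suppose that $F(c),F'(c)\in\Gamma$ are independent over $E$, where $F,F'$ are $E$-definable. Take conjugates $(\delta_j)_{j<\omega}$ of $F'(c)$ over $EF(c)$, independent over that set. By exchange, $F(c)$ has infinitely many conjugates $\alpha_i$ over $E(\delta_j)_j$. Then every system $F(x)=\alpha_i$, $F'(x)=\delta_j$ has a solution, contradicting dp-minimality.
\end{proof}

The next lemma is a uniform local version of the factorization results of \cite{Cub14}.

\begin{lemma}\label{radius}
Let $a\in N(M)^m$ be generic over $A$, and let $F(x,y)$ be an $A$-definable function to $\Gamma$, defined when $x=a$ and $y\models a_i^+$. Then there is a standard function $G$ such that $F(b,b')=G(v(b_i,b'))$ for all $b\in\nu(a)$ and $b'\in\nu(a_i)\setminus\{b_i\}$.
\end{lemma}

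\begin{proof}
By Lemma \ref{one}, $F(a,\cdot)$ is constant on each small enough sphere around $a_i$. So, for $b\in\nu(a)$, we have $F(b,y)=G_b(v(b_i,y))$ for $y$ close enough to $b_i$, with $G_b$ uniformly definable. The germs at infinity of the $G_b$ are linearly ordered. If $b,\tilde b\in\nu(a)$ differ in one coordinate, then $b\tilde b\equiv_A\tilde bb$ by Lemma \ref{generic}(3), so their germs are equal. Hence the germ is constant on $\nu(a)$, and thus on a standard neighbourhood. Pick a standard $a^*$ in this neighbourhood, generic over $Aa$. Then $G=G_{a^*}$ works, by Lemma \ref{generic}(3) over $Aa^*$.
\end{proof}

For the next two lemmas, we assume that one of the following holds.
\begin{itemize}
\item[(I)] Every closed ball in $N$ has infinitely many cones.
\item[(F)] The order $\Gamma$ is dense, and every closed ball in $N$ has exactly $n$ cones, for some fixed $n<\omega$.
\end{itemize}

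\begin{lemma}\label{fat}
Suppose that a definable set $X\subseteq N$ meets infinitely many closed balls of radius $\beta$. Then there is a closed ball $B$ of radius $<\beta$ such that $X\in p_B$ in case (I), and $B\subseteq X$ in case (F).
\end{lemma}

\begin{proof}
Write $X$ as a Boolean combination of balls and points $B_j$. There are $x,x'\in X$, lying in the same $B_j$'s, such that $v(x,x')<\beta$ and $B(x,\beta)$ contains no $B_j$. Take $B=x\wedge x'$ in case (I). Take $B=B(x,\beta')$, for $\beta'<\beta$ close enough to $\beta$, in case (F).
\end{proof}

\begin{defi}
A closed ball $B\subseteq N$ is \emph{free} over $E$ if $B\notin\acl(E\rho(B))$.
\end{defi}

\begin{lemma}\label{free}
\begin{enumerate}
\item If $B$ is free over $E$, then $B\notin\acl(E\cup\Gamma)$. In particular, its closed subballs are free over $E$.
\item If $B$ is free over $E$, and $K$ is $B$ or a cone of $B$, then all the points of $K$ have the same type over $EK\cup\Gamma$.
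\item Let $a\in N(M)$ be generic over $A$, let $b\in A$ and $x\models b^+|_M$. Then all small enough standard closed balls around $a$ are free over $Ax$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We start with a remark: \emph{an imaginary $e\in\acl(E\delta)$, with $\delta\in\Gamma$, is interalgebraic over $E$ with an element of $\Gamma$.} Indeed, let $\phi(e,\delta)$ hold, where all the sets $\phi(\cdot,\delta')$ have at most $l$ elements. By o-minimality, the map $t(e')=\inf\{\delta':\phi(e',\delta')\}$ has fibres of size at most $2l$.

We may assume that $\beta=\rho(B)\in E$ and, by induction, it suffices to refute $B\in\acl(E\delta)\setminus\acl(E)$. In that situation, the remark gives an infinite $E$-definable set $D$ of closed balls of radius $\beta$, and a finite-to-one $E$-definable map $t:D\to\Gamma$. Let $B_0$ be given by Lemma \ref{fat} for $\bigcup D$. In case (I), the map $x\mapsto t(B(x,\beta))$ is constant on $p_{B_0}$, which is absurd.

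In case (F), add to $E$ the ball $B_0$ and some $\beta_1\in(\rho(B_0),\beta)$. Choose closed balls $B_0\supset B_1\supset B_2$, with $\rho(B_1)=\beta_1$, $\rho(B_2)=\beta$, $B_1\notin\acl(E)$ and $B_2\notin\acl(EB_1)$. By the remark, $B_1$ and $B_2$ are interalgebraic with elements of $\Gamma$, which are then independent. Both are algebraic over $E$ and any point of $B_2$, contradicting Lemma \ref{one}.

2. By point 1, we may add finitely many elements of $\Gamma$ to $E$, including $\rho(B)$. If an $EB$-definable set cut $B$, then letting $B$ vary among closed balls of the same radius would give a definable set cutting infinitely many of them. So the points of $B$ are conjugate over $EB$. Finally, an automorphism fixing $B$ and moving a point inside its cone fixes that cone.

3. Let $(a_j)_{j<\omega}$ be distinct conjugates of $a$ over $A$ in $M$. If $\beta\in\Gamma(M)$ exceeds $\Gamma\cap\dcl(A(a_j)_j)$, then the balls $B(a_j,\beta)$ are distinct, and conjugate over $A\beta$. They are conjugate over $A\beta x$, by invariance of $b^+$.
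\end{proof}

\begin{lemma}\label{orth}
Let $a\in E\cap N$ and $x\in N$, with $v(x,a)\in\Gamma\setminus\acl(E)$. Let $s$ be a finite tuple from $E$-definable strongly minimal sets. Then $\Gamma\cap\acl(Es)=\Gamma\cap\acl(E)$, and $\tp(x/E)$ implies $\tp(x/Es)$. In particular, an $E$-definable map from $\tp(x/E)$ to such a set is constant.
\end{lemma}

\begin{proof}
Each coordinate of $s$ is algebraic or generically stable over $E$ and the previous ones, which gives the equality. By Remark \ref{sphere} and o-minimality, $\tp(x/Es)$ is determined by the cut of $v(x,a)$ in $\Gamma\cap\acl(Es)$. For the last assertion, let $s$ be a value of the map.
\end{proof}

\section{The valued field theorem}

\subsection{Non-linearity and definable completions}

\begin{defi}
\begin{enumerate}
\item The theory $T$ is \emph{non-linear} if there is a definable family $(Z_c)_{c\in D}$ of one-dimensional subsets of $\UU^2$, with $D\subseteq\UU^m$ of dimension at least $2$, such that each $Z_c$ has infinite intersection with $Z_{c'}$ for only finitely many $c'$. Otherwise $T$ is \emph{linear}. By \cite{BV12}, linearity is equivalent to weak one-basedness.
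\item As in \cite{DM14}, $T$ is \emph{definably maximal} if every definable chain of cones has non-empty intersection.
\item Let $U$ be a standard closed ball with a standard radius function $v$. For $\beta\geq\rho(U)$, let $U_\beta$ be the set of closed balls of radius $\beta$ in $U$. The \emph{definable completion} $\widehat U$ is the set of $M$-definable nested families $(B_\beta)_{\beta\geq\rho(U)}$, with $B_\beta\in U_\beta$.
\end{enumerate}
\end{defi}

The ultrametric $v$ extends to $\widehat U$, with values in $\Gamma(M)\cup\{\infty\}$, and $U(M)$ is dense in $\widehat U$. If $T$ is definably maximal, then $\widehat U=U(M)$.

\subsection{Statement of the theorem}

\begin{theo}\label{main}
Let $T$ be a non-linear dense $C$-minimal theory with the exchange property. Then there are a standard closed ball $U$, a standard radius function $v$ on $U$, and a ring structure on $\widehat U$, with the following properties.
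\begin{enumerate}
\item The ring $\widehat U$ is the valuation ring of a non-trivially valued field, and the valuation induces the given $C$-relation: $v(x,y)\leq v(x',y')$ if and only if $x-y$ divides $x'-y'$.
\item The ring operations induced on the quotients $U_\beta$ are definable, uniformly in $\beta$.
\item If $T$ is definably maximal, then $U$ itself is the valuation ring of a definable algebraically closed valued field.
\end{enumerate}
\end{theo}

\begin{coro}\label{trich}
A definably maximal dense $C$-minimal theory with the exchange property is non-linear if and only if some closed ball is the valuation ring of a definable algebraically closed valued field.
\end{coro}

In the non-trivial linear case, there is a type-definable abelian group on an open subset of $M$, and no infinite definable field \cite{CH25}. So the corollary completes the trichotomy for definably maximal theories. We do not know whether definable maximality can be removed from the third point of the theorem.

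The proof has two steps. In the rest of this section, we replace the curves with graphs of functions on a ball with a radius function, and we show that this ball satisfies (I). In Section 3, we build the ring from the germs of these functions. From now on, $T$ is non-linear.

\subsection{Replacing curves with graphs of functions}

\begin{prop}\label{normal}
There are a set $A$, an $A$-definable closed ball $N$ with an $A$-definable radius function $v$, points $x_0,y_0,u_0,w_0\in N(M)$, any three of which are generic over $A$, and $A$-definable functions $f$, $g$ and $\mu:N^3\to N$, such that $y_0=f(x_0,u_0,w_0)$, $w_0=g(x_0,y_0,u_0)$, and:
\begin{enumerate}
\item We have $\mu(a,a,c)=c$ and $\mu(a,b,a)=b$, and $\mu$ is an isometric bijection of $N$ in each of its last two variables.
\item The order $\Gamma$ is dense or discrete. Either (I) holds, or all closed balls in $N$ have the same finite number of cones.
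\item Put $\lambda(z,y,u;x)=f(x,u,g(z,y,u))$. If $u,u'\in M$ are independent realizations of $\tp(u_0/\acl(Ax_0y_0))$, then $\lambda(x_0,y_0,u;x)\neq\lambda(x_0,y_0,u';x)$ for all $x\in\nu(x_0)\setminus\{x_0\}$.
\end{enumerate}
\end{prop}

One should think of $\mu(a,b,c)$ as $b-a+c$, and of $\lambda(z,y,u;\cdot)$ as the line of slope $u$ through $(z,y)$.

\begin{proof}
Let $(Z_c)$ witness non-linearity over $A$. Adding coordinates of a generic parameter to $A$, we find a standard $c$ with $\dim(c/A)=2$. Let $u_0,w_0$ be two independent coordinates of $c$, and let $(x_0,y_0)\in Z_c(M)$ have dimension $1$ over $Ac$. Then $\dim(c/Ax_0y_0)\geq1$.

Let $c'$ be an independent conjugate of $c$ over $\acl(Ax_0y_0)$. As $c'\notin\acl(Ac)$, the set $Z_c\cap Z_{c'}$ is finite, so $x_0,y_0\in\acl(Acc')$. Hence $4\geq\dim(cc'/A)=3+\dim(c/Ax_0y_0)$. So $c$ and $c'$ are independent over $A$, and $\dim(x_0y_0/A)=2$. A point of $\acl(Ac)\cap\acl(Ax_0y_0)$ also lies in $\acl(Ac')$, so in $\acl(A)$. It follows that any three of $x_0,y_0,u_0,w_0$ are generic, and that the fourth is algebraic over them. The same argument gives:
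\begin{itemize}
\item[$(*)$] If $uw$ and $u'w'$ are independent conjugates of $u_0w_0$ over $\acl(Ax_0y_0)$, then $x_0\in\acl(Auwu'w')$.
\end{itemize}

These properties survive if we enlarge $A$, or replace a point with an interalgebraic one. After each such change, Lemma \ref{generic}(4) provides $f$, $g$ and the other partial inverses of $f$. In particular, \emph{we can move the other three points into any $A$-definable ball containing $y_0$}. For instance, we replace $x_0$ with $f(x_0,u',w')$, where $u'w'$ is an independent conjugate of $u_0w_0$ over $Ax_0$, and we add $u'w'$ to $A$.

For $y\in\nu(y_0)$, let $z\in\nu(x_0)$ satisfy $f(z,u_0,w_0)=y$, and put $j_y=f(z,u_0,\cdot)$. This is a $C$-isomorphism $\nu(w_0)\to\nu(y_0)$ sending $w_0$ to $y$. For $y'\neq y$, put $v(y,y')=w_0\wedge j_y^{-1}(y')\in\Br(w_0)$. This is symmetric, because $yy'\equiv_{Au_0w_0}y'y$ by Lemma \ref{generic}(3). By compactness, $v$ is a radius function on every small enough standard closed ball $N\ni y_0$. We may choose $N$ so that $y_0$ is generic over the parameters of $(N,v)$. Conjugating these parameters over $Ay_0$, we may assume that they form an enlargement of $A$. We add them to $A$, and move the other points into $N$.

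With the new $f$ and $j$, put $\mu(a,b,c)=j_cj_a^{-1}(b)$ on $\nu(y_0)^3$. The two identities are clear. By Lemma \ref{radius}, the effect of $f$ on distances in one variable does not depend on the values of the other variables. So $\mu$ is an isometric bijection in $b$ and in $c$. Thus point 1 holds on every small enough standard closed ball around $y_0$. Then, the number of cones of a closed subball depends only on its radius. By o-minimality and saturation of $M$, point 2 holds after shrinking the ball. As before, we conjugate the parameters, add them to $A$, and move the other points into the new $N$.

Finally, suppose that the two values in point 3 are equal to some $y$. Then $y\in\nu(y_0)$, so $xyuu'\equiv_Ax_0y_0uu'$. Moreover, $g(x,y,u)=g(x_0,y_0,u)$ is standard, and similarly for $u'$. By $(*)$, we get $x\in M$, a contradiction.
\end{proof}

\begin{notation}
We fix these data. For $x\in\nu(x_0)$, we write
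\[\varphi_x(u)=\lambda(x_0,y_0,u;x),\qquad h_{u,u'}(x)=g(x,\varphi_x(u'),u).\]
A map $h$ has \emph{radius map} $\theta$ if $v(h(x),h(x'))=\theta(v(x,x'))$ for all $x\neq x'$ in its domain.
\end{notation}

\begin{lemma}\label{pencil}
\begin{enumerate}
\item For $u,u'$ as in Proposition \ref{normal}(3), the map $h_{u,u'}$ is a $C$-isomorphism from $\nu(x_0)$ onto $\nu(g(x_0,y_0,u))$, with a standard radius map.
\item Let $x\in\nu(x_0)\setminus\{x_0\}$. Every small enough standard closed ball $U\ni u_0$ is free over $Ax_0y_0x$, and $\varphi_x$ is a finite-to-one map from $U$ to $\nu(y_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Put $w=g(x_0,y_0,u)$ and $w'=g(x_0,y_0,u')$. The map is defined over $Auu'w'$, over which $x_0$ is generic. It sends $x_0$ to $w$. It sends no other $x\in\nu(x_0)$ to $w$, since $g(x,\cdot,u)$ is injective on $\nu(y_0)$ and sends $\varphi_x(u)\neq\varphi_x(u')$ to $w$. So $w\notin\acl(Auu'w')$, and we conclude by exchange and Lemmas \ref{generic}(4) and \ref{radius}.

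2. Freeness is Lemma \ref{free}(3). Then all the points of $U$ have the type of $u_0$ over $Ax_0y_0x\cup\Gamma$, so $\varphi_x(U)\subseteq\nu(y_0)$. If the fibre through a point of $U$ were infinite, its value would be algebraic over $Ax_0y_0x$ by exchange. Then $\varphi_x(U)$ would be finite, contradicting Proposition \ref{normal}(3).
\end{proof}

\subsection{Ruling out finite branching}

\begin{lemma}\label{dense}
If (I) fails, then (F) holds.
\end{lemma}

\begin{proof}
Assume that closed balls have $n$ cones, and that $\Gamma$ is discrete. Fix $x\in\nu(x_0)\setminus\{x_0\}$, and let $\alpha=v(x,x_0)$. Let $(t_i)_{i<\omega}$ be independent standard realizations of $\tp(u_0/\acl(Ax_0y_0))$. The points $\varphi_x(t_i)$ are distinct. A finite set in which each point is at fewer than $m$ different distances from the others has at most $n^m$ elements. So, for each $m$, there is an $i$ such that the radius maps $\theta_{ij}$ of the $h_{t_i,t_j}$ take at least $m$ values at $\alpha$.

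Considering the maps $\theta_{ij}^{-1}\theta_{ij'}$, we obtain a definable family $\Theta$ of order isomorphisms from $[\alpha,\infty)$ onto final segments of itself, taking infinitely many values at $\alpha$. By definable induction, $\theta(\alpha)=\theta'(\alpha)$ implies $\theta=\theta'$, and $\theta(\alpha)<\theta'(\alpha)$ implies $\theta<\theta'$ everywhere. In the latter case, $\theta\theta(\alpha)<\theta\theta'(\alpha)<\theta'\theta'(\alpha)$. So the infinite definable set $\{\theta\theta(\alpha):\theta\in\Theta\}$ has no two consecutive elements. This contradicts o-minimality.
\end{proof}

\begin{lemma}\label{inj}
Assume (F). Let $\sigma$ be an $E$-definable finite-to-one partial map $N\to N$.
\begin{enumerate}
\item Let $K$ be a cone of a ball which is free over $E$. If $K$ meets the domain of $\sigma$, then $\sigma$ is a $C$-isomorphism from $K$ onto a cone.
\item If $x\neq x'$, $\sigma(x)=\sigma(x')$ and $xx'\equiv_Ex'x$, then $x\wedge x'\in\acl(E)$.
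\end{enumerate}
\end{lemma}

\begin{proof}
1. We use Lemma \ref{free} throughout. First, $\sigma$ is defined on all of $K$. Let $K'\subseteq K$ be a cone. For $x\in K'$, let $\delta$ be the infimum of the radii of the closed balls $B$ with $\sigma(x)\in B\subseteq\sigma(K')$. It exists for some $x$, since $\sigma(K')$ is infinite, and so it exists for all $x$ and does not depend on $x$. By Lemma \ref{fat}, $\sigma(K')$ is a finite union of cones of radius $\delta$. By $C$-minimality, exactly one of their preimages contains $K'\setminus B$ for some closed ball $B\subset K'$. That preimage is $EK'$-definable, so contains $K'$. Hence $\sigma(K')$ is a cone.

If $K''\subsetneq K'$ is a cone, then $\sigma(K'')\neq\sigma(K')$. Otherwise, each of the infinitely many subcones of $K'$ with the radius of $K''$ would map onto $\sigma(K')$. Now let $B\subset K$ be a closed ball. As fibres are finite, $\sigma(B)$ is the intersection of the cones $\sigma(K')$, for $B\subset K'\subseteq K$. This chain has no least member, so $\sigma(B)$ is a closed ball. The images of the $n$ cones of $B$ are cones covering $\sigma(B)$, so they are its $n$ cones. This proves point 1.

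2. Suppose that $B=x\wedge x'\notin\acl(E)$, and let $K,K'$ be its cones containing $x,x'$. Freeness is meant over $E$.

First, $B$ is not free. Otherwise, take infinitely many conjugates of $B$ over $E\rho(B)$, and $\delta<\rho(B)$ infinitesimally close to $\rho(B)$ over them. The closed balls of radius $\delta$ containing these conjugates are distinct, and conjugate over $E\delta$. So $B$ lies in a cone of a free ball, contradicting point 1.

\begin{claim}
If $v(z,y)\notin\acl(Ez)$, then every closed ball containing $y$ but not $z$ is free. Consequently, an $E$-indiscernible sequence of non-free closed balls is nested or constant.
\end{claim}

\begin{proof}
Choose $\delta$ between $v(z,y)$ and the radius of the ball, outside $\acl(Ezy)$. By exchange, $v(z,y)\notin\acl(Ez\delta)$. So $B(y,\delta)$ is free, and so are its closed subballs. Now consider a very long indiscernible sequence of disjoint closed balls, with a first and a last term. By finite branching, their mutual distances are not all equal. So, for $z$ in a suitable one of the two extreme terms, the distances from $z$ to the other terms are pairwise distinct. One of them is outside $\acl(Ez)$, so the terms are free.
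\end{proof}

Using a very long indiscernible sequence of distinct conjugates of $B$, we find $z\in B$ with $B\notin\acl(Ez)$. For any such $z$, the cone of $B$ containing $z$ contains a conjugate of $B$, whereas the other cones contain only free closed balls. Since an automorphism over $E$ swaps $K$ and $K'$, we have $z\notin K\cup K'$. Applying point 1 to the proper subcones of $K$ containing $x$, we see that $L=\sigma(K)$ is a cone. The cone $\sigma(K')$ meets $L$ and is swapped with it, so equals $L$. Let $B^*$ be the closed ball of which $L$ is a cone. It is algebraic over $EB$, so it is not free.

Take a very long indiscernible sequence $(B_i,K_i,L_i,B_i^*)$ of conjugates of $(B,K,L,B^*)$, with the $B_i$ distinct. By the claim, there are $z\in\bigcap B_i$ and $z^*\in\bigcap B_i^*$. If the $B_i^*$ are all equal, so are the $L_i$, and we take $z^*\in L_i$. Put $E'=Ezz^*$. Up to an automorphism, $B\notin\acl(E')$, and either $z^*\in L$ or $B^*\notin\acl(E')$. If $z^*\in L$, then $K$ contains a point $y\in\acl(E')$, and $B=y\wedge z\in\acl(E')$. So $z^*\notin L$, and $B^*\notin\acl(E')$.

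By exchange in $\Gamma$, the balls $B$ and $B^*$ are interdefinable over $E'$. By Remark \ref{sphere}, each of the $n-1$ cones of $B^*$ avoiding $z^*$ is then the image of one of the $n-1$ cones of $B$ avoiding $z$. This is impossible, as $K$ and $K'$ have the same image.
\end{proof}

\begin{prop}\label{infinite}
The ball $N$ satisfies (I).
\end{prop}

\begin{proof}
Assume (F). We shall contradict Lemma \ref{inj}(2) by means of a secant to a ``parabola''.

Let $V\subsetneq U$ be small enough standard closed balls around $u_0$, defined over an enlargement of $A$. By Lemmas \ref{pencil}(2) and \ref{inj}(1), for $x\in\nu(x_0)\setminus\{x_0\}$, the map $\varphi_x$ is a $C$-isomorphism from $U$ onto a closed ball. By Lemma \ref{generic}(3), so is $\lambda(z,y,\cdot\,;x)$, for all $y\in\nu(y_0)$ and distinct $z,x\in\nu(x_0)$. By Lemma \ref{radius}, the images of $U$ and $V$ have radii $G_U(v(z,x))<G_V(v(z,x))$, with $G_U,G_V$ standard. As $U$ is small, we may also assume that, for all $c\in U$, $z,x\in\nu(x_0)$ and $y,y'\in\nu(y_0)$, the map $g$ is continuous at $(z,y,c)$, with value in $N$, and
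\[\lambda(z,y,c;x)=y'\iff g(z,y,c)=g(x,y',c).\]

Put $\iota=\mu(x_0,u_0,\cdot)$ and $P(z)=\varphi_z(\iota(z))$. Fix $x\in\nu(x_0)\setminus\{x_0\}$, and let $\alpha=v(x,x_0)$. As $G_U$ is continuous at $\alpha$, there is $\alpha'>\alpha$ outside $\acl(Mx)$ such that $G_U(\alpha')<G_V(\alpha)$. Pick $x'$ with $v(x,x')=\alpha'$. By Remark \ref{sphere}, we have $x\equiv_{M\alpha'}x'$, and the sphere of radius $\alpha'$ around $x$ is a complete type over $Mx\alpha'$. So $xx'\equiv_Mx'x$.

The closed balls $\varphi_{x'}(V)$ and $\lambda(x,P(x),U;x')$ both contain $\varphi_{x'}(\iota(x))$. Their radii are $G_V(\alpha)$ and $G_U(\alpha')$, so the second contains the first, and in particular it contains $P(x')$. Thus there is a unique $c\in U$ such that $g(x,P(x),c)=g(x',P(x'),c)$. By uniqueness, $xx'\equiv_{Mc}x'x$. The ball $x\wedge x'$ determines, over $M$, the independent elements $\alpha,\alpha'$. So it is not in $\acl(Mc)$, by Lemma \ref{one}. In particular, $x\notin\acl(Mc)$.

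By Lemma \ref{inj}(2), the fibre through $x$ of $\sigma(z)=g(z,P(z),c)$ is infinite. So $\sigma(x)\in\acl(Mc)$, and $\sigma$ is constant near $x$. Pick $x''$ near $x$, generic over $Mcx$. By injectivity of $\lambda(x,P(x),\cdot\,;x'')$, we have $c\in\dcl(Mxx'')$. Since $x,x''$ are independent over $Mc$, we get $c\in M$. Then $\sigma(x)$ is standard, so it equals $g(x_0,y_0,c)$, by continuity. This means that $P(x)=\varphi_x(c)$. So $\iota(x)=c$ is standard, a contradiction.
\end{proof}

\section{Constructing a ring using germs of definable maps}

We now know that the closed balls in $N$ have generically stable generics. In this section, $x$ ranges over $\nu(x_0)\setminus\{x_0\}$, that is, over the realizations of $x_0^+|_M$, and $\alpha=v(x,x_0)$.

\subsection{The pencil through a point}

\begin{lemma}\label{balls}
For every small enough standard closed ball $U\ni u_0$, the following hold.
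\begin{enumerate}
\item The map $\varphi_x$ sends each closed ball $V\subseteq U$ onto a closed ball $W$, and $p_V$ to $p_W$. The radius of $W$ depends only on $x$ and $\rho(V)$.
\item If $u\neq u'$ in $U$ have the same image, then $v(u,u')$ is infinite.
\item If $\rho(V)$ is not infinite, then $\varphi_x$ induces a bijection $\res(V)\to\res(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $U$ as in Lemma \ref{pencil}(2), and restrict $\varphi_x$ to the union of its finite fibres. Let $E=Ax_0y_0x\rho(V)$. The image of $p_V$ is generically stable and not realized, so it is $p_W$, for an $EV$-definable closed ball $W$. By Lemma \ref{free}(2), we have $\varphi_x(V)\subseteq W$, and $\rho(W)$ depends only on $x$ and $\rho(V)$.

The conjugates $V_i$ of $V$ over $EW$ are disjoint, and a generic point of $W$ has a preimage in each of them. So there are finitely many. Hence $W\notin\acl(E\cup\Gamma)$, and $W$ is free over $E$. Therefore, the non-empty $EW$-definable set $\bigcap_i\varphi_x(V_i)$ is all of $W$. This proves point 1.

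For $\beta\geq\rho(U)$, the number of $u'\in B(u,\beta)$ with $\varphi_x(u')=\varphi_x(u)$ does not depend on $u\in U$, by Lemma \ref{free}(2). Choose a standard $\beta$ minimizing this number. Then point 2 holds as soon as $\rho(U)\geq\beta$.

For point 3, the images of the cones of $V$ are disjoint by point 2, and they cover $W$. Each is a ball, being the union of a definable chain of closed balls. By strong minimality of $\res(V)$, each cone of $W$ contains finitely many of them. By (I), no ball is a finite union of smaller balls, which concludes the proof.
\end{proof}

Let $A_1=Ax_0y_0u_0$. We take $U$ so small that its points are conjugate over $\acl(Ax_0y_0)$, and that those different from $u_0$ realize $u_0^+|_{A_1}$. Put $h_u(x)=g(x,\varphi_x(u),u_0)$, so that $h_{u_0}(x)=w_0$. The map $g(x,\cdot,u_0)$ is a $C$-isomorphism $\nu(y_0)\to\nu(w_0)$ with a radius map. So Lemma \ref{balls} also holds for $u\mapsto h_u(x)$. Using Lemma \ref{one}, we get an $A_1$-definable function $\gamma$ such that
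\begin{equation}\label{gamma}
v(h_u(x),h_{u'}(x))=\gamma(\alpha,v(u,u'))\quad\text{whenever } u,u'\in U \text{ and } v(u,u')\in\Gamma(M).
\end{equation}
It is strictly increasing in its second variable. For standard $u\neq u_0$, Lemma \ref{pencil}(1) shows that $h_u$ is a $C$-isomorphism $\nu(x_0)\to\nu(w_0)$, with radius map $\gamma(\cdot,v(u,u_0))$.

\subsection{A strongly minimal group of germs}

We use the letters $\xi,e,\zeta$ for side cones around $x_0,u_0,w_0$ respectively. A \emph{level} is the set of side cones of a given radius around one of these points. Levels are strongly minimal. Let $X$ and $Z$ be the sets of side cones of infinite radius around $x_0$ and $w_0$, and $Y$ the set of side cones around $u_0$ contained in $U$. If the points $h_u(z)$, for $z\in\xi$ and $u\in e$, all lie in one side cone around $w_0$, we call this cone $h_e(\xi)$.

By Lemma \ref{balls}(3), for standard $e\in Y$, the map $h_e$ is the bijection $X\to Z$ induced by $h_u$, for any standard $u\in e$. It maps levels onto levels. All the elements of $Y$ are conjugate over $A_1$, so every $h_e$ is such a bijection beyond some radius in $\dcl(A_1e)$. If $e$ has standard radius, this bound is standard by Lemma \ref{orth}, so $h_e$ is again a bijection $X\to Z$. Also, for $\xi\in X$, the map $e\mapsto h_e(\xi)$ sends each standard level of $Y$ bijectively onto a level of $Z$.

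Fix a standard $e_1\in Y$, and let $A_2$ consist of $A_1$ and a standard point of $e_1$. Call a pair $(\xi,e)$ or $(\zeta,e)$ \emph{regular} if the radius $\beta$ of $e$ exceeds $\Gamma\cap\dcl(A_2)$, and the other radius exceeds $\Gamma\cap\dcl(A_2\beta)$. By Remark \ref{sphere}, the regular pairs of either kind form a complete type over $A_2$. So $(\xi,e)\mapsto(h_e(\xi),e)$ is a bijection between these two types, acting on radii through $\gamma$.

\begin{lemma}\label{group}
There is an $A_2$-definable strongly minimal group $H$, acting regularly on each level of $X$, and there are $A_2$-definable maps $(c,e)\mapsto ce$ and $(c,\zeta)\mapsto c\zeta$, such that, for all regular $(\xi,e)$, the map $c\mapsto ce$ is a bijection from $H$ onto the level of $e$, and
\begin{equation}\label{equiv}
h_{ce}(\xi)=h_e(c\xi)=c\,h_e(\xi)\qquad\text{for all } c\in H.
\end{equation}
\end{lemma}

\begin{proof}
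Let $e\in Y$ be standard, and let $j:X\to X$ be a map preserving radii, definable over $M$ and finitely many side cones of standard radius. For $\xi\in X$, there is a unique $e'$ in the level of $e$ such that $h_e(j(\xi))=h_{e'}(\xi)$. By Lemma \ref{orth}, $e'$ does not depend on $\xi$. Thus $j=h_e^{-1}h_{e'}$.

Let $R$ be the level of $e_1$. It follows that $H=\{h_{e_1}^{-1}h_{e'}:e'\in R\}$ is closed under composition and inverses, and that it acts regularly on each level. We identify $H$ with $R$. Its law is $A_2$-definable, because $x_0^+$ is definable. For standard $e$, it also follows that there is a unique $ce$ in the level of $e$ with $h_{ce}=h_e\circ c$, and that $c\mapsto ce$ is a bijection onto this level.

Finally, for standard $e$, the map $h_{e_1}^{-1}h_e$ normalizes $H$. The induced automorphism is a subset of $R^2$, definable over $A_2e$. By Lemma \ref{orth}, it is the same for all $e$ whose radius exceeds $\Gamma\cap\dcl(A_2)$. So, for such $e$, the action $c\zeta=h_e\,c\,h_e^{-1}(\zeta)$ does not depend on $e$, and is $A_2$-definable. This proves the lemma for one regular pair, hence for all of them.
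\end{proof}

We now shrink $U$, and hence $Y$, so that $\rho(U)$ exceeds $\Gamma\cap\dcl(A_2)$.

The next proposition replaces the hypothesis on bounded and unbounded intervals made in \cite{DM14}. Related results on asymptotics and limits are known when a valued field is given in advance \cite{CD18,Joh24}. Our proof imitates the quotient $F(kx)/F(x)$ which is available in that setting.

\begin{prop}\label{nopole}
Let $F$ be a definable map, with arbitrary parameters, from a punctured neighbourhood of $x_0$ to $Y$. If the radius of $F(z)$ is bounded near $x_0$, then it is constant near $x_0$.
\end{prop}

\begin{proof}
We may assume that $F$ is standard. By Lemma \ref{one}, the radius of $F(x)$ is $G(\alpha)$, for a standard $G$. Suppose that $G$ is bounded, and not eventually constant. Then $\Gamma$ is dense: otherwise, the set of $\delta$ such that eventually $G\geq\delta$ would have a maximum, which would be the eventual value of $G$. So $G$ is eventually strictly monotone, with a standard limit $\delta\geq\rho(U)$.

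\begin{claim}
The map $F$ is constant on each $\xi\in X$. For each $c\in H$, there is $\ell(c)\in H$ such that $F(c\xi)=\ell(c)F(\xi)$ for all $\xi\in X$.
\end{claim}

\begin{proof}
The cones of radius $\alpha$ in $X$ are conjugate over $M\alpha$, and they are mapped into a single level. Suppose that $F$ is not constant on them. If their images are infinite, hence cofinite, then a generic fibre of $F$ cuts infinitely many of these cones. If their images are finite then, by (I), each cone has exactly one fibre which is not covered by finitely many smaller balls. The union of these distinguished subsets is definable, and cuts every cone of the level. Both cases contradict Fact \ref{basic}(1).

The element $\ell(c)$ exists for each $\xi$ by Lemma \ref{group}, and it does not depend on $\xi$ by Lemma \ref{orth}.
\end{proof}

Let $k=h_{e_2}^{-1}h_{e_3}$, where $e_2,e_3\in Y$ are standard, with different radii. Then $k$ changes the radius of every element of $X$, and it commutes with $H$ by (\ref{equiv}).

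Fix $\xi^*\in X$, of radius $\alpha^*$, and a small model $M'\supseteq M\xi^*$. Let $\xi\in X$ have radius $\alpha>\Gamma(M')$, and put $e=F(\xi)$ and $e'=F(k\xi)$. Their radii $\beta\neq\beta'$ are infinitesimally close to $\delta$ over $M'$. The pairs $(\alpha^*,\delta)$ and $(\gamma(\alpha^*,\delta),\delta)$ are generic in $\Gamma^2$ over $A_2$. So $A_2$-definable functions are continuous at these pairs, and infinitesimally close pairs have the same type over $A_2$. Hence $(\xi^*,e')$ and $(h_{e'}(\xi^*),e)$ are regular. There is thus a unique $\eta$ such that $(\eta,e)$ is regular and
\[h_e(\eta)=h_{e'}(\xi^*).\]
Moreover, the radius $\alpha'$ of $\eta$ is infinitesimally close to $\alpha^*$ over $M'$.

Replacing $\xi$ with $c\xi$ replaces $e,e'$ with $\ell(c)e,\ell(c)e'$. By (\ref{equiv}), this leaves $\eta$ unchanged. Since $H$ is transitive on the level of $\xi$, we get $\eta\in\dcl(M'\alpha)$. If $\alpha'\notin M'$, then exchange gives $\eta\in\dcl(M'\alpha')$, contradicting Remark \ref{sphere}. So $\alpha'\in M'$, whence $\alpha'=\alpha^*$. Then $\gamma(\alpha^*,\beta)=\gamma(\alpha^*,\beta')$. By Lemma \ref{balls}(3), this forces $\beta=\beta'$, a contradiction.
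\end{proof}

\subsection{Slopes and composition of germs}

Fix a standard $u_1\in U$ with $v(u_1,u_0)=\rho(U)$. Put
\[k_u=h_{u_1}^{-1}\circ h_u,\qquad \theta_\beta=\gamma(\cdot,\rho(U))^{-1}\circ\gamma(\cdot,\beta).\]
From now on, $\beta,\delta,\varepsilon$ denote standard radii $\geq\rho(U)$. The $\theta_\beta$ are automorphisms of the ordered set of infinite radii. They increase strictly with $\beta$, and $\theta_{\rho(U)}$ is the identity. The map $k_{u_0}$ is constant, $k_{u_1}$ is the identity and, for standard $u\neq u_0$, the map $k_u$ is a bijection of $\nu(x_0)$ fixing $x_0$, with radius map $\theta_{v(u,u_0)}$. By Lemma \ref{balls}, the map $u\mapsto k_u(x)$ sends $U$ onto $x_0\wedge x$ and, for all $u,u'\in U$,
\begin{equation}\label{compare}
v(k_u(x),k_{u'}(x))\geq\theta_\beta(\alpha)\iff v(u,u')\geq\beta.
\end{equation}

\begin{defi}
Let $\cG$ be the set of germs at $x_0^+$ of standard maps $\psi$ such that $v(\psi(x),x_0)\geq v(x,x_0)$. We set $\psi(x_0)=x_0$, so that $\cG$ is a monoid under composition.
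\end{defi}

\begin{prop}\label{slope}
For all $\psi\in\cG$ and all $\beta$, there is a standard $u\in U$ such that $v(\psi(x),k_u(x))\geq\theta_\beta(\alpha)$.
\end{prop}

\begin{proof}
By (\ref{compare}), the $u\in U$ satisfying this inequality form a closed ball $B_x$ of radius $\beta$. Suppose that $B_x$ is not standard. Then it is free over $M$, so it is not in $\acl(M\alpha)$. By Remark \ref{sphere}, $x$ realizes the generic type of $x_0\wedge x$ over $M\alpha$. Along a Morley sequence $(x_i)_{i\geq1}$ of this type, the balls $B_{x_i}$ form an infinite indiscernible set. So they lie in distinct cones of an $M\alpha$-definable closed ball $W\subseteq U$, of radius $G(\alpha)<\beta$.

If $G(\alpha)$ were standard, then $W$ would be standard, by Lemma \ref{free}(1). By Lemma \ref{orth}, the cone of $W$ containing $B_x$ would not depend on $x$. So $G$ is not eventually constant.

Let $b\models p_U|_{Mx}$, and $x'=k_b(x)$. By Lemma \ref{balls}(1), $x'$ is generic in $x_0\wedge x$ over $Mx$, so $B_x$ and $B_{x'}$ are at distance $G(\alpha)$. By commutativity (Fact \ref{gs}), $x$ realizes $x_0^+|_{Mb}$. The $u$ such that $\mu(u_0,u,B_x)=B_{x'}$ form a closed ball of radius $\beta$, at distance $G(\alpha)$ from $u_0$. Let $F(x)\in Y$ be the side cone containing this ball. Then $F$ is $Mb$-definable, and contradicts Proposition \ref{nopole}.
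\end{proof}

As $\beta$ varies, the standard balls $B_x$ form a definable family, by definability of $x_0^+$. We call this family the \emph{slope} $s(\psi)\in\widehat U$. Note that $s(k_u)=u$. We write $|\phi,\psi|=v(s(\phi),s(\psi))$ and $|\phi|=|\phi,k_{u_0}|$. By (\ref{gamma}) and (\ref{compare}),
\begin{equation}\label{dist}
|\phi,\psi|\geq\beta\iff v(\phi(x),\psi(x))\geq\theta_\beta(\alpha),
\end{equation}
and equality on the left implies equality on the right.

\begin{lemma}\label{comp}
For all $\beta,\varepsilon$, there is a standard radius $\beta*\varepsilon$ such that $\theta_\beta\circ\theta_\varepsilon=\theta_{\beta*\varepsilon}$. Letting $\infty$ be absorbing for $*$, we have, for all $\phi,\psi,\chi\in\cG$,
\begin{equation}\label{mult}
|\phi\chi,\psi\chi|=|\phi,\psi|*|\chi|,\qquad|\chi\phi,\chi\psi|=|\chi|*|\phi,\psi|.
\end{equation}
\end{lemma}

\begin{proof}
Take standard $u,u'$ at distances $\beta,\varepsilon$ from $u_0$. If $|k_uk_{u'}|\neq\infty$, it is the required radius. Otherwise, $\theta_\beta\theta_\varepsilon(\alpha)\geq\theta_\delta(\alpha)$ for all $\delta$. For standard $t\in B(u_0,\varepsilon)$, let $Q(t)$ be the ball of radius $\beta$ in the slope of $k_tk_{u'}^{-1}\in\cG$. If $Q(t)=Q(t')$, then $v(k_t(x),k_{t'}(x))\geq\theta_\beta\theta_\varepsilon(\alpha)$, so $t=t'$. Thus $Q$ is a definable injection from $B(u_0,\varepsilon)$ to $U_\beta$, in $M$ and hence in $\UU$. Take $t\notin M$ in its domain, and $d\in Q(t)$ outside $\acl(Mt)$. Then $t\in\dcl(Md)$, which contradicts exchange.

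The first equality follows from (\ref{dist}), evaluated at $\chi(x)$; it is trivial if $\chi(x)=x_0$. The second one holds for $\chi=k_u$, since we know the radius map of $k_u$. It follows in general by approximating $\chi$ by some $k_u$, and using the first equality.
\end{proof}

The operation $*$ is definable, associative, strictly increasing in each variable, and has $\rho(U)$ as its neutral element.

\subsection{Properties of the ring}

Let $A_3\supseteq A_2$ be a finite subset of $M$ over which $U$ and $u_1$ are defined, and let $b\in N(M)$ be generic over $A_3$. Put $\tau_t=\mu(x_0,t,\cdot)$, and define $t\oplus t'$ by
\[\tau_{t\oplus t'}(b)=\tau_t\tau_{t'}(b).\]
The operation $\oplus$ is an isometric bijection of $N$ in each variable, with neutral element $x_0$. We let it act pointwise on $\cG$. Then $|\phi\oplus\chi,\psi\oplus\chi|=|\chi\oplus\phi,\chi\oplus\psi|=|\phi,\psi|$, and $(\phi\oplus\psi)\chi=\phi\chi\oplus\psi\chi$.

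For a fixed $x$, write $y\approx y'$ if $v(y,y')\geq\theta_\beta(\alpha)$ for all $\beta$. The following lemma lets us move the base point of an approximate identity.

\begin{lemma}\label{spread}
Let $a\in N(M)^m$ be generic over $A_3$. Let $F,F':N^{m+l}\to N$ be $A_3$-definable, and isometric in each of the last $l$ variables. Let $\bar\phi\in\cG^l$. If $F(z,\bar\phi(x))\approx F'(z,\bar\phi(x))$ holds for $z=a$, then it holds for all $z\in\nu(a)$.
\end{lemma}

\begin{proof}
Fix $\beta$. Increasing it, we may assume that it is defined over an enlargement of $A_3$. By Proposition \ref{slope}, there are standard $t_i$ with $|\phi_i,k_{t_i}|\geq\beta$. As each $t_i$ can be moved within a ball, we may assume that $a$ remains generic over them. The inequality
\[v\bigl(F(a,(k_{t_i}(y))_i),\,F'(a,(k_{t_i}(y))_i)\bigr)\geq\theta_\beta(v(y,x_0))\]
holds for $y=x$. So it holds for all $y\neq x_0$ in some ball around $x_0$, which we may take over a further enlargement. This is a first-order property of $a$, so it holds on $\nu(a)$. We conclude by replacing each $k_{t_i}$ with $\phi_i$ again.
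\end{proof}

\begin{lemma}\label{abelian}
Up to equality of slopes, $\oplus$ is an abelian group law on $\cG$.
\end{lemma}

\begin{proof}
We write $\tau_\phi$ for $\tau_{\phi(x)}$. The relation $\tau_{\phi\oplus\psi}(z)\approx\tau_\phi\tau_\psi(z)$ holds at $z=b$, so at $z=\tau_\chi(b)\in\nu(b)$. This is associativity. Inverses are obtained by solving $\phi(x)\oplus t=x_0$.

For commutativity, we use the Eckmann--Hilton argument. Put $z_1\bullet z_2=\tau_{z_1}(z_2)$, and write $b=b_1\bullet b_2$, with $(b_1,b_2)$ standard and generic over $A_3$. Define $\phi',\psi'\in\cG$ by $\tau_{\phi'}(b_1)\bullet b_2=\tau_\phi(b)$ and $b_1\bullet\tau_{\psi'}(b_2)=\tau_\psi(b)$. By Lemma \ref{spread}, on $\nu(b_1,b_2)$ we have
\[\tau_{\phi'}(z_1)\bullet z_2\approx\tau_\phi(z_1\bullet z_2),\qquad z_1\bullet\tau_{\psi'}(z_2)\approx\tau_\psi(z_1\bullet z_2).\]
Hence $\tau_\phi\tau_\psi(b)\approx\tau_{\phi'}(b_1)\bullet\tau_{\psi'}(b_2)\approx\tau_\psi\tau_\phi(b)$.
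\end{proof}

Both $\oplus$ and composition are compatible with the relations $|\phi,\psi|\geq\beta$. So they induce operations on each $U_\beta(M)$. These can be computed on the germs $k_u$, so they are definable, uniformly in $\beta$. Therefore they induce operations $+$ and $\cdot$ on $\widehat U$.

By density, $(\widehat U,+)$ is an abelian group with zero $u_0$, acting on itself by isometries, and $(\widehat U,\cdot)$ is a monoid with unit $u_1$. Moreover, $(t+t')r=tr+t'r$, and (\ref{mult}) holds in $\widehat U$, where we write $|t,t'|=v(t,t')$ and $|t|=v(t,0)$. In particular, non-zero elements can be cancelled on both sides.

\begin{prop}\label{ring}
The structure $(\widehat U,+,\cdot)$ is a commutative integral domain.
\end{prop}

\begin{proof}
Let $S=\{c\in\widehat U:|c|=\rho(U)\}$.

\begin{claim}
The elements of $S$ are central for multiplication.
\end{claim}

\begin{proof}
Let $c\in S$, and let $r\notin S$ be non-zero. Fix $\beta$. The condition
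\[|ur,ru|\geq\beta*|u|*|r|\]
on $u\in U(M)$ is definable. For each $m\geq1$, it holds when $u$ is close enough to $r^m$. The radii $|r^m|$ are pairwise distinct. So, by Fact \ref{basic}(1), the condition holds on the whole sphere $|u|=|r^m|$, for some $m$. By density, it holds for $u=cr^m$. This reads $|cr,rc|*|r^m|\geq\beta*|r|*|r^m|$, whence $|cr,rc|\geq\beta$. As $\beta$ was arbitrary, $cr=rc$.

If $c'\in S$, the same applies to $rc'$. So $rc'c=crc'=rcc'$, and $c'c=cc'$.
\end{proof}

Since $U$ has infinitely many cones, any $r\in\widehat U$ can be written as $c+c'$, with $c,c'\in S$. Then, by the claim and right distributivity,
\[r(t+t')=(t+t')c+(t+t')c'=(ct+c't)+(ct'+c't')=rt+rt'.\]
So $\widehat U$ is a ring. It is commutative, since it is additively generated by central elements. It is a domain by (\ref{mult}).
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
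We have built the ring and proved point 2. Since $v(t,t')=|t-t'|$, point 1 amounts to showing that a non-zero $r$ divides $t$ if and only if $|r|\leq|t|$. One implication follows from (\ref{mult}).

Assume that $|r|\leq|t|$. If $r,t\in U(M)$, then $q=s(k_tk_r^{-1})$ satisfies $qr=t$. In general, approximating $r$ and $t$ by points of $U(M)$, we find, for each $\beta$, some $q\in U(M)$ such that $|qr,t|\geq\beta*|r|$. By (\ref{mult}), these $q$ form a closed ball of radius $\beta$. These balls are nested and uniformly definable, so they constitute an element $q\in\widehat U$, and $qr=t$. Thus $\widehat U$ is a valuation ring. It is not a field, since $\Gamma$ has no greatest element.

Now assume that $T$ is definably maximal. Then $\widehat U=U(M)$, and the ring operations are definable by point 2. The field of fractions $K$ is the union of $U$ and of the inverses of the non-zero elements of the maximal ideal. So it can be defined on a subset of $M^2$.

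In any model, a definable subset of $K$ is the union of a definable subset of $U$ and of the image of another one under inversion. By point 1, the balls of $U$ are valuative balls, and inversion preserves Boolean combinations of valuative balls and points. So the valued field $K$ is $C$-minimal. By Fact \ref{basic}(5), it is algebraically closed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{trich}]
One direction is Theorem \ref{main}(3). Conversely, if a ball $U$ is a definable integral domain, then the lines $y=ux+w$, for $(u,w)\in U^2$, witness non-linearity.
\end{proof}

\end{document}
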